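\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\SU}{\mathrm{SU}_2}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Real representations and doubled tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real points of character varieties, and real Galois conjugates of hyperbolic structures, are a standard source of actions of $3$-manifold groups on the circle and the line. We show that a single small piece of a manifold can rule them out. We construct a convex cocompact Kleinian group of infinite covolume that is not isomorphic to any subgroup of $\PSL(\R)$. We also give an $8$-crossing tangle such that every hyperbolic link containing it has a totally imaginary trace field. Consequently, the proportion of prime alternating links whose trace field has a real embedding tends to zero exponentially in the crossing number. All three results come from studying how the real characters of a rational tangle restrict to a pair of pants in its boundary.
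\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We call a group \emph{real} when it is isomorphic to a subgroup of $\PSL(\R)$, discrete or not. A real group thus acts faithfully on the circle by projective transformations. This paper concerns the following question: which torsion-free Kleinian groups are real, and can a failure to be real be detected in a proper piece of the manifold?

Many Kleinian groups are real. Free groups and surface groups are, as are all limit groups \cite{KKM}. So is the group of a cusped hyperbolic $3$-manifold whose trace field has a real embedding, since one can apply that embedding to the holonomy representation. The negative results we know of are global, and concern manifolds of finite volume. Gao found hyperbolic homology spheres with no nontrivial real representations \cite{Gao}. Long and Reid found one-cusped manifolds whose canonical curves have no real characters (see \cite{LR} and \cite[\S1]{CRS}). Calegari proved that the trace field of a once-punctured torus bundle has no real embedding \cite{Cal}.

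A convex cocompact group of infinite covolume is far more flexible, as every boundary component contributes at least three complex parameters to its character variety. One might expect that this always leaves room for a faithful real representation. Our first main result is that it does not. We know of no earlier example.

\begin{theorem}\label{thm:group}
There is a torsion-free convex cocompact Kleinian group of infinite covolume that is not isomorphic to a subgroup of $\PSL(\R)$.
\end{theorem}

\noindent
No group containing this one is real. Hence there is a compact $3$-manifold with boundary whose presence as a $\pi_1$-injective submanifold prevents the ambient group from being real.

That manifold does not embed in $S^3$. Our second main result gives an obstruction that does occur in link complements. Let $T$ be the sum of the rational tangles $2/5$ and $3/5$. It has an alternating diagram with eight crossings. (Terminology is fixed in Section~\ref{sec:background}.)

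\begin{theorem}\label{thm:tangle}
Let $L$ be a hyperbolic link in $S^3$ that contains $T$. Then:
\begin{enumerate}
\item The trace field of $S^3\setminus L$ has no real embedding.
\item The invariant trace field of any $6$-fold cyclic cover of $S^3$ branched over $L$ has no real embedding.
\item If $L$ is a knot with meridian $\mu$, then no representation $\rho$ of its group into $\SL(\R)$ or $\SU$ with $5/3<|\tr\rho(\mu)|<\sqrt5$ is faithful.
\end{enumerate}
\end{theorem}

An obstruction of this kind should be present in almost every large diagram, and we confirm this for alternating links.

\begin{theorem}\label{thm:generic}
There is a $\theta<1$ such that, for all large $n$, the proportion of prime alternating links of crossing number $n$ that fail to be hyperbolic links containing $T$ is at most $\theta^n$. In particular, for all but an exponentially small proportion of these links, neither the trace field of the link nor the invariant trace field of a $6$-fold cyclic branched cover has a real embedding.
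\end{theorem}

This is the reverse of what the data suggest. Culler and Dunfield report a real embedding for about $95\%$ of the manifolds in the cusped census, and they conjecture that one exists with probability one in every reasonable model of random hyperbolic $3$-manifolds \cite[\S1]{CD}. By Theorem~\ref{thm:generic}, the limiting probability is zero for alternating link complements ordered by crossing number. It is also zero for the closed manifolds that arise as their $6$-fold cyclic branched covers.

\subsection{Folding}

We take our point of view from Culler and Dunfield \cite{CD}. They record the real representations of a manifold with torus boundary by their restrictions to that torus. From the shape of the resulting real locus they read off which Dehn fillings inherit a real representation, and Galois conjugation supplies points of the locus. Their goal is to construct left-orders, so they want the locus to be large.

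Here the torus is replaced by a pair of pants $S$ in the boundary of the exterior $E$ of a rational tangle, and the shape of the real locus is used as an obstruction. Once the meridional trace is fixed, restriction of characters from $E$ to $S$ is a polynomial $f$ in one variable. A representation of the double $E\cup_S E$ gives two points $u,u'$ with $f(u)=f(u')$. If $u=u'$, the representation generally \emph{folds}: it factors through the map from the double onto $E$, and so it has a kernel. Over $\C$ this can be avoided, since $\deg f>1$. Over $\R$, folding is forced for every value that $f$ takes only once.

For the tangle $2/5$, the polynomial is strictly increasing, and this gives Theorem~\ref{thm:tangle}. For the tangle $1/3$, it takes all sufficiently negative values only once. This controls the signs of certain traces, and Theorem~\ref{thm:group} comes from choosing those signs so that Fricke's relation for the four-holed sphere has no real solution.

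Several ingredients are borrowed. The polynomial $f$ comes from Riley's calculation for two-bridge knots \cite{Ril}. The folding map is familiar from the symmetric unions of Kinoshita and Terasaka \cite{KT, Lam}. The count in Theorem~\ref{thm:generic} is a perturbation of the enumeration of Sundberg and Thistlethwaite \cite{ST}. It is a pattern theorem of the kind studied for alternating knots by Chapman \cite{Cha}.

\subsection{Applicability}

The hypothesis of Theorem~\ref{thm:tangle} is easy to arrange, since any crossing of a diagram can be replaced by $T$ without changing the number of components. However, the constant $\theta$ from our proof is extremely close to $1$, so there is no conflict with tables of small manifolds.

There are three things we do not prove. First, Theorem~\ref{thm:tangle}(c) covers only an interval of traces, so we do not obtain a hyperbolic \emph{knot} group that is not real. Second, we only exclude faithful representations, and so we do not answer Reid's question of whether every nontrivial knot group has an irreducible representation into $\SL(\R)$ \cite[\S1.1]{DR}. Third, Theorem~\ref{thm:generic} counts links with any number of components, and it says nothing about models such as random Heegaard splittings.

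\subsection{Outline of the rest of the paper}

Section~\ref{sec:background} collects the facts we need about traces and hyperbolic structures. Section~\ref{sec:doubles} introduces the doubled tangles and proves the folding lemma, and Section~\ref{sec:examples} gives some examples. Sections~\ref{sec:group}, \ref{sec:tangle} and \ref{sec:generic} prove Theorems~\ref{thm:group}, \ref{thm:tangle} and \ref{thm:generic} respectively. Section~\ref{sec:open} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Topological terminology and conventions}

All $3$-manifolds are orientable. A \emph{tangle} is a $3$-ball together with two disjoint properly embedded arcs. A link $L$ \emph{contains} a tangle when there is a ball $B\subset S^3$ such that $(B,B\cap L)$ is homeomorphic to it as a pair. The homeomorphism may reverse orientation, and there is no condition on the boundary. In particular, adding an integer tangle does not change which links contain a given tangle.

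An $n$-fold cyclic branched cover of a link is always assumed to be branched to order $n$ along every component. A family of subgroups $H_i$ of a group is \emph{malnormal} when $H_i\cap gH_jg^{-1}$ is trivial unless $i=j$ and $g\in H_i$.

\subsection{Traces}\label{sec:traces}

The following facts can be found in \cite{Gol}. For $A,B\in\SL(\C)$, the trace of a word in $A$ and $B$ is a polynomial in $\tr A$, $\tr B$ and $\tr AB^{-1}$. The pair is reducible exactly when $\tr[A,B]=2$. An irreducible pair is determined up to conjugacy by these three traces, and its centralizer is $\{\pm I\}$. If $\tr A=\tr B=\kappa$ and $u=\tr(AB^{-1})-2$, then
\begin{equation}\label{eq:comm}
\tr[A,B]-2=u\,(u+4-\kappa^2).
\end{equation}

Next, suppose $C_1C_2C_3C_4=I$ in $\SL(\C)$. Set $t_i=\tr C_i$, $x=\tr C_1C_2$, $y=\tr C_2C_3$ and $z=\tr C_1C_3$. Fricke's relation is
\begin{equation}\label{eq:fricke}
\begin{split}
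x^2+y^2+z^2+xyz={}&(t_1t_2+t_3t_4)x+(t_1t_4+t_2t_3)y+(t_1t_3+t_2t_4)z\\
&+4-t_1^2-t_2^2-t_3^2-t_4^2-t_1t_2t_3t_4 .
\end{split}
\end{equation}

We need one inequality to distinguish $\SL(\R)$ from $\SU$.

\begin{lemma}\label{lem:elliptic}
If $A,B\in\SL(\R)$ and $|\tr B|<2$, then $\tr[A,B]\ge2$.
\end{lemma}

\begin{proof}
Conjugate so that $B$ is the rotation matrix with angle $\alpha$. Then $\tr[A,B]=2\cos^2\alpha+\|A\|^2\sin^2\alpha$, where $\|A\|^2$ is the sum of the squares of the entries of $A$. Since $\det A=1$, we have $\|A\|^2\ge2$.
\end{proof}

Finally, a representation of the group of a pair of pants into $\PSL(\R)$ lifts to $\SL(\R)$. Changing the lift changes the signs of an even number of the three boundary traces, so the product of these traces does not depend on the lift. We call the representation \emph{positive} when this product is positive.

\subsection{Trace fields}\label{sec:fields}

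Let $\Gamma$ be a Kleinian group of finite covolume. Its \emph{trace field} is generated by the traces of its elements. Its \emph{invariant trace field} $k\Gamma$ is the trace field of the subgroup generated by squares. The latter is a subfield of the former, and it is a commensurability invariant \cite[\S3.3]{MR}. If two elements of $\Gamma$ have lifts $A,B$ with the same trace $\kappa\neq0$, and $u=\tr(AB^{-1})-2$, then the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:invariant}
\tr A^2=\kappa^2-2\qquad\text{and}\qquad \tr(A^2B^{-2})=\kappa^2u+2 .
\end{equation}
Thus $\kappa^2$ and $u$ lie in $k\Gamma$.

\subsection{Hyperbolic structures}

We use Thurston's hyperbolization theorem for pared manifolds \cite{Mor} in two forms. The first says that a compact irreducible $3$-manifold has a convex cocompact hyperbolic structure if its boundary is nonempty, every boundary component has negative Euler characteristic, and its group contains no $\Z^2$. The second is the following.

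\begin{proposition}\label{prop:cusped}
Let $H$ be a handlebody with a pants decomposition of $\partial H$. Suppose that the curves of the decomposition give primitive and pairwise linearly independent classes in $H_1(H;\Z)$, and that none of the pants carries all of $\pi_1(H)$. Then the complement of the curves in $H$ has a complete finite-volume hyperbolic structure with totally geodesic boundary, in which each curve gives a cusp of rank one.
\end{proposition}

\begin{proof}
The curves generate pairwise nonconjugate maximal cyclic subgroups of the free group $\pi_1(H)$. These form a malnormal family, so annular neighborhoods of the curves make $H$ a pared manifold. Thurston's theorem gives a geometrically finite structure with exactly these cusps. The boundary of its convex core consists of thrice-punctured spheres, and so is totally geodesic (see \cite{KMS}). The last hypothesis ensures that the core is $3$-dimensional.
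\end{proof}

\section{Doubled tangles}\label{sec:doubles}

\subsection{Two rational tangles}

Let $R_3$ and $R_5$ be the rational tangles $1/3$ and $2/5$. Their denominator closures are the trefoil and the figure-eight knot. For $q\in\{3,5\}$, let $E_q$ be the exterior of $R_q$, which is a handlebody of genus two. The eastern and western hemispheres of the boundary sphere meet $E_q$ in pairs of pants $S$ and $S^*$. The rest of $\partial E_q$ consists of three annuli joining $S$ to $S^*$: two around the arcs and one along the equator.

The group $\pi_1(E_q)$ is free on two meridians $a$ and $b$. View the closure in Schubert's normal form, with $R_q$ as the pair of upper bridges and the eastern hemisphere as a neighborhood of one lower bridge. Reading along that bridge in the usual way \cite{Ril} shows that $\pi_1(S)$ is generated by $b$ and
\[
p=w_q\,a\,w_q^{-1},\qquad\text{where } w_3=ab \text{ and } w_5=ab^{-1}a^{-1}b .
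\]
The equator is $pb^{-1}$, which is the standard relator of the knot group. As this knot group is not cyclic, $\pi_1(S)$ is a proper subgroup of $\pi_1(E_q)$, and so it does not contain $a$. By the symmetry of a rational tangle exchanging the two hemispheres, $\pi_1(S^*)$ is proper as well.

Let $T_q$ be the double of $R_q$ along the eastern hemisphere. Its exterior is $D_q=E_q\cup_SE_q$, and
\[
\Pi_q=\pi_1(D_q)=\big\langle a,a',b\ \big|\ w_q(a,b)\,a\,w_q(a,b)^{-1}=w_q(a',b)\,a'\,w_q(a',b)^{-1}\big\rangle .
\]
Since $a\notin\pi_1(S)$, the elements $a$ and $a'$ are distinct in this amalgam. The tangle $T_5$ is the sum $2/5+(-2/5)$. Adding a single crossing turns it into $2/5+3/5$, so $T_5$ is homeomorphic to the tangle $T$ of the introduction.

\subsection{Key results}

For a parameter $\kappa$, define
\[
f_3(u)=u\,(u+3-\kappa^2)^2\qquad\text{and}\qquad f_5(u)=u\,(u^2+su+s)^2,\quad\text{where } s=5-\kappa^2 .
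\]
These polynomials describe the restriction of characters from $E_q$ to $S$.

\begin{lemma}\label{lem:poly}
Suppose $A,B\in\SL(\C)$ both have trace $\kappa$. Set $u=\tr(AB^{-1})-2$, $W=w_q(A,B)$ and $P=WAW^{-1}$. Then $\tr(PB^{-1})-2=f_q(u)$.
\end{lemma}

\begin{proof}
Both sides are polynomials in $\kappa$ and $u$, so it is enough to consider
\[
A=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}m&0\\-u&m^{-1}\end{pmatrix},\qquad \kappa=m+m^{-1}.
\]
For $q=3$ and $q=5$ respectively, the matrix $W$ is
\[
\begin{pmatrix}m^2-u&m^{-1}\\-um^{-1}&m^{-2}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}(1+u)^2-um^2&m-(1+u)m^{-1}\\u(1+u)m^{-1}-um&1-um^{-2}\end{pmatrix}.
\]
In both cases $W_{21}=-uW_{12}$, and therefore
\[
WA-BW=\begin{pmatrix}0&\phi\\u\phi&0\end{pmatrix},\qquad\text{where }\phi=W_{11}+(m^{-1}-m)W_{12}.
\]
We find $\phi=\kappa^2-3-u$ when $q=3$, and $\phi=u^2+su+s$ when $q=5$. Finally, $\tr(PB^{-1})-2=-\det(WA-BW)=u\phi^2$.
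\end{proof}

Now let $\rho\colon\Pi_q\to\PSL(\C)$ be a representation for which $\rho(a)$, $\rho(a')$ and $\rho(b)$ have lifts $A$, $A'$ and $B$ with the same nonzero trace $\kappa$. Define $u,W,P$ from $(A,B)$ as in Lemma~\ref{lem:poly}, and define $u',W',P'$ from $(A',B)$ in the same way. We keep this notation for the rest of the paper.

\begin{lemma}[Folding]\label{lem:fold}
We have $P=P'$, and hence $f_q(u)=f_q(u')$. If $u=u'$ and the pair $(P,B)$ is irreducible, then $A=A'$.
\end{lemma}

\begin{proof}
The relation in $\Pi_q$ gives $P=\pm P'$. Both matrices have trace $\kappa\ne0$, so they are equal.

If $(P,B)$ is irreducible, then so are $(A,B)$ and $(A',B)$. When $u=u'$, these two pairs have the same traces, so some $G\in\SL(\C)$ conjugates the first to the second. Then $G$ commutes with $B$, and also $GPG^{-1}=P'=P$. Hence $G=\pm I$ and $A=A'$.
\end{proof}

The next two propositions say when a real representation must fold. The first is used for Theorem~\ref{thm:group} and the second for Theorem~\ref{thm:tangle}.

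\begin{proposition}\label{prop:sign}
Let $\rho\colon\Pi_3\to\PSL(\R)$ be faithful. Suppose the images of $a$, $b$ and $pb^{-1}$ all have trace $\pm\kappa$, where $\kappa>0$. Then $\kappa\ge2$, and the restriction of $\rho$ to $\pi_1(S^*)$ is positive.
\end{proposition}

\begin{proof}
The elements $a$ and $a'$ are conjugate, so we may choose $A,A',B\in\SL(\R)$ of trace $\kappa$. Set $t=\tr(PB^{-1})$, so that $t=\pm\kappa$. The group $\langle p,b\rangle$ is free of rank two and $\rho$ is faithful, so $(P,B)$ is irreducible. As $A\ne A'$, Lemma~\ref{lem:fold} shows that $u$ and $u'$ are distinct real solutions of $f_3=t-2$. Hence $t-2$ lies between the two critical values of $f_3$:
\begin{equation}\label{eq:critical}
t-2\ \text{ lies in the closed interval with endpoints }\ 0\ \text{ and }\ \tfrac{4}{27}(\kappa^2-3)^3 .
\end{equation}

Suppose $\kappa<2$. By Lemma~\ref{lem:elliptic} and \eqref{eq:comm}, we have $(t-2)(t+2-\kappa^2)\ge0$, and so $t\le\kappa^2-2$. For $t=\kappa$ this says $(\kappa-2)(\kappa+1)\ge0$, which is false. For $t=-\kappa$ it says $\kappa\ge1$.

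Thus, whatever the value of $\kappa$, either $t=\kappa\ge2$, or else $t=-\kappa$ and $\kappa\ge1$. In the second case $t-2\le-3$, whereas both endpoints in \eqref{eq:critical} are at least $-32/27$. So $t=\kappa\ge2$.

The matrices $A$ and $B$ define a lift of $\rho$ on the free group $\pi_1(E_3)$. We have shown that the cores of all three annuli have trace $\kappa$ under this lift. These cores are parallel to the boundary curves of $S^*$, so $\rho$ is positive on $\pi_1(S^*)$.
\end{proof}

\begin{proposition}\label{prop:window}
Let $\rho\colon\Pi_5\to\PSL(\C)$ be as in Lemma~\ref{lem:fold}. Suppose that each of the pairs $(A,B)$ and $(A',B)$ either is irreducible or commutes. If the field $\Q(\kappa^2,u,u')$ has an embedding $\sigma$ into $\R$ with $25/9<\sigma(\kappa^2)<5$, then $A=A'$.
\end{proposition}

\begin{proof}
We have
\[
\frac{df_5}{du}=(u^2+su+s)(5u^2+3su+s).
\]
For real $s$ with $0<s<20/9$, both factors have negative discriminant. Since $\sigma(s)$ lies in this range, the polynomial obtained by applying $\sigma$ to the coefficients of $f_5$ is strictly increasing on $\R$. Consequently, $f_5$ is injective on the field $\Q(\kappa^2,u,u')$. Lemma~\ref{lem:fold} now gives $u=u'$.

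If $u$ is $0$ or $\kappa^2-4$, then both pairs are reducible by \eqref{eq:comm}, and so both commute. As $w_5$ is a commutator, we get $A=P=P'=A'$.

Otherwise, note that $f_5$ fixes both $0$ and $\kappa^2-4$. By injectivity, $f_5(u)$ is neither of these numbers. By Lemma~\ref{lem:poly} and \eqref{eq:comm}, the pair $(P,B)$ is then irreducible, and Lemma~\ref{lem:fold} gives $A=A'$.
\end{proof}

\section{Some examples}\label{sec:examples}

Nothing in this section is needed for the proofs, but the examples show the roles of the two tangles.

\begin{example}
For parabolic meridians, we have $f_5(u)=u(u^2+u+1)^2$. Its double roots are the two holonomy representations of the figure-eight knot group. Theorem~\ref{thm:tangle}(a) will come from the fact that the trace field of a hyperbolic link containing $T$ has two distinct elements at which this polynomial agrees. No subfield of $\R$ has such a pair.
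\end{example}

\begin{example}
For parabolic meridians, we have $f_3(u)=u(u-1)^2$. This takes every value in $(0,4/27)$ three times on $\R$, so the same argument fails for $T_3$. On the other hand, it takes each negative value only once. That is the feature exploited in Proposition~\ref{prop:sign}.
\end{example}

\begin{example}
The numerator closure of $2/5+3/5$ is the two-bridge knot $25/9$, which is $8_8$ in the tables. Theorem~\ref{thm:tangle} applies to this knot, and to every hyperbolic Montesinos link in which $2/5$ and $3/5$ are adjacent summands. The strands of $2/5+3/5$ connect in the same way as those of a single crossing. So replacing a crossing of an alternating knot diagram by this tangle, or by its mirror image as appropriate, gives an alternating knot diagram containing $T$.
\end{example}

\section{A Kleinian group that is not real}\label{sec:group}

This section proves Theorem~\ref{thm:group}. The plan is to make six curves on a four-holed sphere conjugate to one another, so that their traces agree up to sign. Three copies of $D_3$ then fix the signs, and \eqref{eq:fricke} gives a contradiction.

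\subsection{The construction}

Let $\Sigma$ be a four-holed sphere, with $\pi_1(\Sigma)=\langle c_1,c_2,c_3,c_4\mid c_1c_2c_3c_4\rangle$. The elements $c_5=c_1c_2$ and $c_6=c_2c_3$ are represented by simple closed curves. In the boundary of the handlebody $H=\Sigma\times[0,1]$, take the four curves $\partial\Sigma\times\{1/2\}$, the curve $c_5\times\{1\}$, and the curve $c_6\times\{0\}$. They cut $\partial H$ into four pairs of pants, whose boundary curves are
\[
S_1\colon\ c_1,c_2,c_5,\qquad S_2\colon\ c_5,c_3,c_4,\qquad S_3\colon\ c_2,c_3,c_6,\qquad S_4\colon\ c_6,c_4,c_1 .
\]
(This is the well-known block made from two regular ideal octahedra; see \cite{CT}.)

Take three copies of $D_3$. For $i=1,2,3$, glue $S_i$ to the pants $S^*$ in the first half of the $i$th copy, using any orientation-reversing homeomorphism. Call the result $N_0$. The annulus around each $c_j$ in $\partial H$ continues along the annuli in the attached copies of $D_3$. We obtain six disjoint annuli $Y_1,\dots,Y_6$ in $\partial N_0$, whose complement consists of four pairs of pants.

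Now take a solid torus with core $c$, and choose six disjoint longitudinal annuli in its boundary. Glue these to $Y_1,\dots,Y_6$ by orientation-reversing homeomorphisms. Call the result $N$, and set $\Gamma=\pi_1(N)$.

\begin{lemma}\label{lem:hyp}
The manifold $N$ has a convex cocompact hyperbolic structure of infinite volume. The groups of $H$ and of the three copies of $D_3$ inject into $\Gamma$.
\end{lemma}

\begin{proof}
In $H_1(H;\Z)$, the six curves give the classes
\[
e_1,\quad e_2,\quad e_3,\quad -(e_1+e_2+e_3),\quad e_1+e_2,\quad e_2+e_3 .
\]
In $H_1(E_3;\Z)$, the cores of the three annuli give $a$, $b$ and $a-b$. So Proposition~\ref{prop:cusped} applies to both $H$ and $E_3$.

Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so we can assemble $N_0$ isometrically from $H$ and six copies of $E_3$. The pieces are glued in the pattern of a tree, and hence no chain of annular cusps closes up. We get a complete hyperbolic manifold with totally geodesic boundary, whose cusps have rank one and correspond to $Y_1,\dots,Y_6$. It follows that the pieces are $\pi_1$-injective in $N_0$, that $\pi_1(N_0)$ contains no $\Z^2$, and that the groups $\pi_1(Y_j)$ form a malnormal family in $\pi_1(N_0)$.

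The manifold $N$ is obtained by gluing irreducible manifolds along incompressible annuli. So it is irreducible, and $\pi_1(N_0)$ injects into $\Gamma$. Consider the action of $\Gamma$ on the Bass--Serre tree of this splitting. A segment of length three has an interior vertex of type $N_0$. By malnormality, no nontrivial element fixes such a segment.

A subgroup isomorphic to $\Z^2$ must either fix a vertex or act on an invariant line with nontrivial kernel. The first is impossible because the vertex groups contain no $\Z^2$, and we have just excluded the second. Finally, $\partial N$ is a nonempty union of pants and annuli in which every component contains a pair of pants. Thurston's theorem now gives the required structure.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Lemma~\ref{lem:hyp}, it suffices to show that there is no faithful representation $\rho\colon\Gamma\to\PSL(\R)$. Suppose there is one, and let $\kappa=|\tr\rho(c)|$. Since $\Gamma$ is torsion-free, we have $\kappa>0$.

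Each $c_j$ is conjugate in $\Gamma$ to $c^{\pm1}$. So are the elements $a$, $b$ and $pb^{-1}$ in each copy of $\Pi_3$, since they are cores of annuli that lie in the $Y_j$. Proposition~\ref{prop:sign} therefore shows that $\kappa\ge2$, and that $\rho$ is positive on $S_1$, $S_2$ and $S_3$.

Choose lifts $C_1,C_2,C_3$ of $\rho(c_1),\rho(c_2),\rho(c_3)$ with trace $\kappa$, and set $C_4=(C_1C_2C_3)^{-1}$. Positivity on $S_1$ gives $\tr C_1C_2=\kappa$, and positivity on $S_3$ gives $\tr C_2C_3=\kappa$. Positivity on $S_2$ then gives $\tr C_4=\kappa$. By \eqref{eq:fricke}, the real number $z=\tr C_1C_3$ satisfies
\[
z^2-\kappa^2z+\kappa^4-4\kappa^3+6\kappa^2-4=0 .
\]
The discriminant of this quadratic is
\[
-3\kappa^4+16\kappa^3-24\kappa^2+16=(2-\kappa)^3(3\kappa+2),
\]
which is negative for $\kappa>2$. Hence $\kappa=2$.

Now $C_1$, $C_2$ and $C_1C_2$ all have trace $2$. So $\tr(C_1C_2^{-1})=2$, and the pair $(C_1,C_2)$ is reducible by \eqref{eq:comm}. The free group $\langle c_1,c_2\rangle$ thus has solvable image, contradicting faithfulness.
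\end{proof}

\begin{remark}\label{rem:notS3}
We have $\chi(N)=-2$. Also $b_1(N)\ge5$, since two connected pieces were glued along six annuli. Hence $b_2(N)\ge2$. However, $\partial N$ is built from four pairs of pants, so it has at most two components. By Alexander duality, $N$ does not embed in $S^3$.
\end{remark}

\section{Links with no real places}\label{sec:tangle}

Suppose the link $L$ contains $T$. Inclusion gives a homomorphism $\Pi_5\to\pi_1(S^3\setminus L)$, under which $a$, $a'$ and $b$ become meridians. This map need not be injective, but it is enough to know that it separates $a$ from $a'$. Let $O(L)$ be the quotient of $\pi_1(S^3\setminus L)$ by the squares of all meridians.

\begin{lemma}\label{lem:distinct}
If $L$ is hyperbolic, then $a\ne a'$ in $O(L)$.
\end{lemma}

\begin{proof}
Let $M$ be the double cover of $S^3$ branched over $L$, so that $\pi_1(M)$ has index two in $O(L)$. A hyperbolic link is prime and nonsplit, and so $M$ is irreducible \cite{KiTo}. Let $V\subset M$ be the preimage of the ball containing $T$. Its boundary is a torus. It is the union of two solid tori, covering the two copies of $R_5$, which meet in an annulus.

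The cores of the solid tori are $x=ab$ and $x'=a'b$. Modulo $a^2$ and $b^2$ we have $w_5=x^2$ and $p=x^4a$, so the core of the annulus is $pb=x^5$. Hence
\[
\pi_1(V)=\langle x,x'\mid x^5=x'^5\rangle\qquad\text{and}\qquad H_1(V;\Z)\cong\Z\oplus\Z/5 .
\]
We must show that $x\neq x'$ in $\pi_1(M)$.

The group $\pi_1(V)$ is not cyclic and has nontrivial center, so it has no free factor $\Z$. Thus $\partial V$ is incompressible in $V$. If it is also incompressible in the complement of $V$, then $\pi_1(V)$ injects into $\pi_1(M)$. In that case we are done, since $x\ne x'$ in $H_1(V;\Z)$.

Otherwise, some slope $\alpha$ on $\partial V$ bounds a disk outside $V$. The Dehn filling $V(\alpha)$ is then a connected summand of $M$, and its group injects into $\pi_1(M)$. Let $e$ be the image of $\alpha$ under the homomorphism $\pi_1(V)\to\Z$ sending $x$ and $x'$ to $1$. If $x=x'$ in $\pi_1(M)$, then $\pi_1(V(\alpha))\cong\Z/e$.

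When $e\neq0$, however, the group $H_1(V(\alpha);\Z)$ has order $5|e|$. So $e=0$ and $\pi_1(V(\alpha))\cong\Z$. Then $V(\alpha)$, and hence $M$, contains a nonseparating sphere. This contradicts the irreducibility of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
In each case we use Proposition~\ref{prop:window} to conclude that $A=A'$, which contradicts Lemma~\ref{lem:distinct}.

For (a), let $\rho$ be the holonomy representation of $S^3\setminus L$. The three meridians are parabolic, so they have lifts of trace $\kappa=2$. Two parabolics forming a reducible pair commute. By \eqref{eq:invariant}, the trace field contains $\Q(\kappa^2,u,u')$. If it had a real embedding, the proposition would apply, since $25/9<4<5$. As $\rho$ is faithful, we would get $a=a'$ in the link group.

For (b), the orbifold with underlying space $S^3$ and singular locus $L$ labeled $6$ is hyperbolic. This is a consequence of the orbifold theorem, valid for any hyperbolic link and any label at least $4$ \cite{BP}. Let $\rho$ be its holonomy representation. Meridians map to rotations through angle $\pi/3$, so they have lifts of trace $\kappa=\sqrt3$. The commutator of a reducible pair is trivial or parabolic, and a cocompact group has no parabolics. So reducible pairs commute.

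A $6$-fold cyclic branched cover has the same invariant trace field as the orbifold, and this field contains $\Q(\kappa^2,u,u')$ by \eqref{eq:invariant}. If it had a real embedding, the proposition would apply, since $25/9<3<5$. We would get $a=a'$ in the orbifold group, of which $O(L)$ is a quotient.

For (c), suppose $\rho$ is faithful. Each of $a$, $a'$ and $b$ is conjugate to $\mu^{\pm1}$, so their images have the same trace $\kappa$, with $25/9<\kappa^2<5$. A reducible pair generates a solvable group, and solvable subgroups of a hyperbolic knot group are abelian. All traces of $\rho$ are real, so the proposition applies with $\sigma$ the inclusion. Again we would get $a=a'$.
\end{proof}

\section{Random alternating links}\label{sec:generic}

This section proves Theorem~\ref{thm:generic}. Let $A_n$ be the number of prime alternating links of crossing number $n$. Sundberg and Thistlethwaite \cite{ST} proved that
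\begin{equation}\label{eq:ST}
\lim_{n\to\infty}A_n^{1/n}=\frac1{g_0},\qquad\text{where } g_0=\frac{\sqrt{21001}-101}{270}=0.16265\ldots
\end{equation}
Note that $135g_0^2+101g_0=20$. We will show that the links not containing $T$ have a strictly smaller growth rate. Since we need only an upper bound, we do not have to decide when two diagrams give the same link.

\subsection{Networks}

A \emph{network} is obtained from a rooted nonseparable planar map with at least two edges by deleting the root edge. The endpoints of the deleted edge are its \emph{poles}. Each network other than a single edge is of exactly one of the following types, and the decomposition is unique \cite{Tut, MS}.
\begin{itemize}
\item A \emph{series} network is an ordered series composition of at least two networks, none of which is series.
\item A \emph{parallel} network is an ordered parallel composition of at least two networks, none of which is parallel.
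\item A \emph{polyhedral} network is obtained from a \emph{core} by replacing each edge with a network. Here a core is a rooted simple $3$-connected planar map with its root edge deleted. We fix an orientation of the edges of each core once and for all.
\end{itemize}
The networks being combined are called \emph{components}. The \emph{constituents} of a network are the network itself, its components, their components, and so on.

Let $\zeta(y)$ be the generating function that counts cores by edges.

\begin{lemma}\label{lem:zeta}
We have $\zeta(1/4)=1/540$.
\end{lemma}

\begin{proof}
Let $F(g)$ count networks by edges. By \cite{Tut}, we have $F=\eta(1-2\eta)/(1-\eta)^2$, where $g=\eta(1-\eta)^2$. Letting $\eta$ increase to $1/3$ gives $F(4/27)=1/4$. Series networks and parallel networks are each counted by $F^2/(1+F)$, so
\[
F=g+\frac{2F^2}{1+F}+\zeta(F).
\]
All the counting series have nonnegative coefficients, and so we may evaluate at $g=4/27$. This gives $\zeta(1/4)=1/4-4/27-1/10=1/540$.
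\end{proof}

A network determines an alternating link up to mirror image: restore the root edge and regard the result as a Tait graph. A prime alternating link of crossing number $n\geq2$ has a prime reduced alternating diagram with $n$ crossings, so it arises from a network with $n-1$ edges.

Call a network \emph{normal} if, in each of its series and parallel constituents, the components that are single edges come before all the others. A flype exchanges a single edge with an adjacent component of a series or parallel composition, and turns that component over. It preserves the link, and also the type and number of edges of the component. We can therefore move the single edges to the front in the top-level composition, and then do the same recursively inside each component. So every link above arises from a \emph{normal} network with $n-1$ edges.

Each constituent corresponds to a tangle in the diagram. Parallel composition corresponds to tangle sum, and the fraction of a rational tangle is the electrical conductance of its network \cite{GK}. Write $e$ for a single edge, a dot for series composition, and $\|$ for parallel composition. The networks
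\[
X_1=e\cdot e\cdot(e\,\|\,e)\qquad\text{and}\qquad X_2=e\cdot\big(e\,\|\,(e\cdot e)\big)
\]
have four edges each, and their conductances are $2/5$ and $3/5$. Hence $X=X_1\,\|\,X_2$ is a normal network with eight edges, and a link contains $T$ whenever its network has $X$ as a constituent.

\subsection{The count}

Let $\mathcal G$ be the set of normal networks that do not have $X$ as a constituent. Write $|Y|$ for the number of edges of a network $Y$.

\begin{lemma}\label{lem:count}
There is a $g>g_0$ for which $\sum_{Y\in\mathcal G}g^{|Y|}\le1/4$.
\end{lemma}

\begin{proof}
Fix $g>0$. Let $s_m$, $p_m$ and $z_m$ be the sums of $g^{|Y|}$ over the series, parallel and polyhedral members of $\mathcal G$ with at most $m$ edges. Define
\[
\Psi(g,y)=\sum_{j+k\ge2}g^jy^k=\frac{1}{(1-g)(1-y)}-1-g-y .
\]
The components of a member of $\mathcal G$ lie in $\mathcal G$ and have fewer edges. A normal series or parallel network consists of $j$ single edges followed by $k$ other components, where $j+k\ge2$. So for $m\ge4$ we have
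\begin{equation}\label{eq:recursion}
\begin{aligned}
s_{m+1}&\le\Psi(g,\ p_m+z_m),\\
p_{m+1}&\le\Psi(g,\ s_m+z_m)-g^8,\\
z_{m+1}&\le\zeta(g+s_m+p_m+z_m).
\end{aligned}
\end{equation}
We may subtract $g^8$ in the second line because $X_1$ and $X_2$ contribute to $s_m$, whereas their parallel composition is not in $\mathcal G$.

Set $z=1/540$, and define $h=0.04274\ldots$ by $g_0+2h+z=1/4$. Then $1-h-z=118/135+g_0/2$. The quadratic equation for $g_0$ gives
\[
(1-g_0)(1-h-z)=\tfrac1{270}(236-101g_0-135g_0^2)=\tfrac45 ,
\]
and therefore $\Psi(g_0,h+z)=\tfrac54-1-g_0-h-z=h$. Put $\delta=g_0^8/2$. The following strict inequalities hold at $g=g_0$:
\begin{equation}\label{eq:super}
\begin{aligned}
\Psi(g,\ h-\delta+z)&<h,\\
\Psi(g,\ h+z)-g^8&<h-\delta,\\
g+h+(h-\delta)+z&<1/4 .
\end{aligned}
\end{equation}
By continuity, they also hold for some $g$ with $g_0<g<0.165$. Fix such a $g$.

We claim that $s_m\le h$, $p_m\le h-\delta$ and $z_m\le z$ for all $m\ge4$. For $m=4$, listing the normal networks gives $z_4=0$ and
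\[
s_4=p_4=g^2+2g^3+5g^4<0.04<h-\delta .
\]
The inductive step follows from \eqref{eq:recursion}, \eqref{eq:super} and Lemma~\ref{lem:zeta}, since $\Psi$ and $\zeta$ have nonnegative coefficients. Letting $m\to\infty$ and using the last line of \eqref{eq:super} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $g$ as in Lemma~\ref{lem:count}. A prime alternating link of crossing number $n$ that does not contain $T$ arises from a member of $\mathcal G$ with $n-1$ edges. Allowing for mirror images, there are at most $\frac12g^{-(n-1)}$ such links.

By Menasco's theorem \cite{Men}, the only nonhyperbolic prime alternating links are the $(2,k)$ torus links, and at most two of these have crossing number $n$. Comparing with \eqref{eq:ST}, we see that any $\theta$ with $g_0/g<\theta<1$ has the required property. The last sentence of the theorem follows from Theorem~\ref{thm:tangle}.
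\end{proof}

\section{Open questions}\label{sec:open}

The limits of the arguments above suggest several questions.

\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\item Is there a hyperbolic knot in $S^3$ whose group is not real? By Remark~\ref{rem:notS3}, the group of Theorem~\ref{thm:group} cannot come from an embedded copy of $N$. Can it still be a subgroup of a knot group?

\item Does every torsion-free convex cocompact Kleinian group of infinite covolume have a real subgroup of finite index? The conjugacies used in Section~\ref{sec:group} need not survive in a finite cover.

\item Is there such a Kleinian group that does not embed in $\mathrm{SO}(3)$? Our use of Lemma~\ref{lem:elliptic} has no counterpart for the compact form.

\item How likely is a real embedding of the trace field for random Heegaard splittings, or for random closed braids with a fixed number of strands? Is there a small configuration that plays the role of $T$ in these models?

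\item For which two-bridge knots is the analog of $f_5$ injective on $\R$ when the meridians are parabolic? Each such knot should give another tangle that forbids real embeddings, and so a better value of $\theta$.
\end{enumerate}

\end{document}
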